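\documentclass[aps,prl,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{hyperref}
\newcommand{\g}{g_{a\gamma\gamma}}
\newcommand{\um}{\,\mu{\rm m}}
\newcommand{\iGeV}{\,{\rm GeV}^{-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{Sensitivity of JWST to eV-Scale Axion Decay with Coded Microshutter Masks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for decaying axion dark matter with the James Webb Space Telescope
(JWST) use its integral field units and are now limited by systematics. We show
that the NIRSpec microshutter array, opened in random patterns and pointed
alternately on and off a dwarf galaxy, is a much more sensitive line detector.
We construct an estimator that cancels static detector patterns and every
spectral feature shared by the two fields, and we derive its exact mean and
variance. For Draco we forecast the sensitivity between 0.5 and 2.4 eV. At 2 eV
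it reaches $\g=2.8\times10^{-12}\iGeV$ in 100 ks and $1.6\times10^{-12}\iGeV$ in
1 Ms, compared with $5.5\times10^{-12}\iGeV$ forecast for ten years of blank-sky
data. For a flat sky continuum, we prove that no other choice of shutters
improves the reach by more than a factor of 1.75.
\end{abstract}

\maketitle

\textbf{\textit{Introduction.---}}The axion was introduced to explain why the
strong interaction conserves CP~\cite{axion}, and it and similar pseudoscalars
are good candidates for the dark matter (DM). An axion of mass $m_a$ decays to
two photons at the rate $\Gamma_a=\g^2m_a^3/64\pi$. A DM halo of eV-scale axions
therefore glows in an infrared line at $\lambda=2.48\um\,({\rm eV}/m_a)$.

Roy et al.~\cite{Roy} and Janish and Pinetti~\cite{Janish} showed that the James
Webb Space Telescope (JWST) can look for this line from the Milky Way halo.
Ref.~\cite{Roy} forecasts that ten years of integral field unit (IFU) data will
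reach $\g=5.5\times10^{-12}\iGeV$ at the most favorable mass, in the absence of
systematics. Archival searches followed~\cite{Saha,Pinetti,Gemmell}. Gemmell et
al.~\cite{Gemmell} exclude QCD axion DM between 0.5 and 2.5 eV. They also find
that coherent spectral structure stops their limits from improving as data are
added. SPHEREx has met a similar obstacle. Its first search gives a median limit
of $4.2\times10^{-11}\iGeV$, a factor of 55 weaker than its statistical
forecast~\cite{Hainje,Regis}. Progress calls for both more photons and a way to
cancel spectral structure that cannot be modeled.

In this Letter, we obtain both from the microshutter array (MSA) of the
Near-Infrared Spectrograph (NIRSpec)~\cite{Jakobsen}. The IFU views 10
arcsec$^2$ and is limited by detector noise. We instead open about 25,000
randomly chosen shutters, which view 2300 arcsec$^2$, and let their spectra
overlap. The continuum adds up to a smooth background, while a line forms an
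image of the known shutter pattern. We repeat each pattern on and off the Draco
dwarf galaxy. Table~\ref{tab:reach} gives the projected sensitivity. At 2 eV,
100 ks improves on the best ten-year coupling of Ref.~\cite{Roy} by a factor of
2. At equal exposure the factor is 4.2, or 18 in lifetime.

The ingredients have precedents. Multislit spectroscopy goes back to
Golay~\cite{Golay}, and Hadamard coding has been discussed for micromirror and
microshutter arrays, including NIRSpec~\cite{Robberto,HTSI}. Dwarfs were
proposed as NIRSpec targets for a single slit in Ref.~\cite{Bessho} and for the
IFU in Ref.~\cite{Roy}, and have been searched from the ground~\cite{Yin}.
Ref.~\cite{Saha} considered ordinary MSA data and noted that their standard
background subtraction removes the signal. What is new here is the coded search
for DM decay, its error analysis, the bound on all masks, and the resulting
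reach.

\begin{table*}[t]
\centering
\tabcolsep=0.17cm
\begin{tabular}{cccccccc|ccc}
$m_a$ & Grating & $\lambda$ & $\epsilon$ & $c$ & $I_\nu$ & $\beta$ &
$\sigma_S$ (100 ks) & \multicolumn{3}{c}{$\g^{95}$ [$10^{-12}\iGeV$]}\\
{[eV]} & & [$\mu$m] & & & [MJy/sr] & [$10^{-2}$/s] & [$10^6$/m$^2$/s/sr] &
100 ks & 1 Ms & $t_{\rm IFU}$\\
\hline
2.4  & G140H & 1.03 & 0.30 & 0.6 & 0.30 & 2.79 & 12.7 & 3.2 & 1.8 & 1.5\\
2.0  & G140H & 1.24 & 0.45 & 0.8 & 0.30 & 2.32 & 6.8  & 2.8 & 1.6 & 1.3\\
1.5  & G140H & 1.65 & 0.35 & 0.8 & 0.30 & 1.74 & 7.7  & 3.9 & 2.2 & 1.9\\
1.2  & G235H & 2.07 & 0.45 & 0.8 & 0.20 & 1.56 & 5.7  & 4.2 & 2.4 & 1.4\\
1.0  & G235H & 2.48 & 0.45 & 0.8 & 0.20 & 1.30 & 5.3  & 4.9 & 2.8 & 1.6\\
0.75 & G395H & 3.31 & 0.45 & 0.8 & 0.15 & 1.23 & 5.1  & 6.5 & 3.6 & 2.0\\
0.6  & G395H & 4.13 & 0.45 & 0.8 & 0.20 & 1.31 & 5.3  & 8.2 & 4.6 & 2.6\\
0.5  & G395H & 4.96 & 0.30 & 0.6 & 0.60 & 3.27 & 13.7 & 16  & 8.9 & 5.0
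\end{tabular}
\caption{\label{tab:reach}Expected 95\% upper limits from coded observations of
Draco. The throughput $\epsilon$, detector coverage $c$ and sky brightness
$I_\nu$ are adopted inputs. The continuum rate $\beta$ and the error $\sigma_S$
follow from Eqs.~\eqref{eq:beta} and \eqref{eq:sigma}. Times are per grating,
include the off field and exclude overheads. The last column uses the ten-year
IFU exposures of Ref.~\cite{Roy} in the same three bands, $t_{\rm IFU}=2.05$,
7.96 and 10.05 Ms.}
\end{table*}

\textbf{\textit{Computing the Decay Signal from Draco.---}}A DM column density
$D=\int ds\,\rho$ produces a line of photon intensity $S=\Gamma_aD/2\pi m_a$, or
\begin{equation}
\label{eq:S}
S=1.20\times10^{7}\,g_{11}^2\left(\frac{m_a}{\rm eV}\right)^2D_{31}\
{\rm m^{-2}\,s^{-1}\,sr^{-1}},
\end{equation}
where $g_{11}=\g/10^{-11}\iGeV$ and $D_{31}=D/10^{31}\,{\rm eV\,cm^{-2}}$. We
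assume that axions make up all of the DM.

Draco lies near the ecliptic pole, where the zodiacal light is faint, and its
line is narrower than a pixel. We model its halo with a Navarro-Frenk-White
(NFW) profile normalized to the measured density
$\rho(150\,{\rm pc})=0.24^{+0.05}_{-0.06}\,M_\odot/{\rm pc}^3$~\cite{Read}. The
signal is set by the mean column over the MSA minus the column in an off field
$1^\circ$ away. After extinction this difference is $D_{31}=3.0$, as we show in
the Supplemental Material (SM). It is a third of the Draco value used in
Ref.~\cite{Roy}, which refers to the central few arcseconds.

\textbf{\textit{Measuring the Line with Coded Masks.---}}Label detector pixels
by $i$ and usable shutters by $s$. A mask is a choice of $M_s=1$ (open) or 0
(closed) for each shutter. We assume that the light from different shutters
adds, so that the mean count rate in the field $p={\rm on},{\rm off}$ is
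\begin{equation}
\label{eq:model}
\mu_i^p=d_i^p+\sum_sM_s\,y_{is}^p .
\end{equation}
The rates $y_{is}^p$ are arbitrary. They include the sky spectrum, faint
sources, optical distortion, ripples in the throughput and flat-field errors.
The offsets $d_i^p$ are also arbitrary, and include dark current, leakage
through closed shutters and shutters that are stuck open. In an exposure of
length $\tau$ we take the measured rates to be independent, with variance
$(n+\gamma\sum_sM_sy_{is}^p)/\tau$. Here $n$ describes the noise that does not
depend on the mask, and $\gamma\geq1$ is the excess shot noise from fitting the
detector ramps.

We assign each shutter, independently and uniformly at random, to one of $L$
masks. Let $M_{s\ell}=1$ if shutter $s$ is assigned to mask $\ell$, and let
$f=1/L$. One cycle exposes every mask once in each field and takes a time
$t=2L\tau$, during which $y$ and $d$ are assumed constant. Let $\Delta_{i\ell}$
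be the measured on-minus-off rate for mask $\ell$.

Now fix a trial wavelength, which lands on the detector for $N$ of the shutters.
A line of intensity $S$ contributes $qSk_{is}$ to $y_{is}$. The profile $k_{is}$
sums to one over pixels, and $q=\epsilon A\omega$ is the product of the
throughput, the telescope area and the solid angle of a shutter. Let
$k^\perp_{is}$ be what remains of $k_{is}$ after a local linear continuum is
projected out. We define the filter
\begin{equation}
u_{is}=\frac{P}{q}\,k^\perp_{is},\qquad P^{-1}=\sum_i(k^\perp_{is})^2 ,
\end{equation}
which returns $S$ when applied to the line. The number $P$ is the effective
count of pixels in the line image. Our estimator is
\begin{equation}
\label{eq:est}
\hat S=\frac{1}{(1-f)N}\sum_{s,\ell}(M_{s\ell}-f)\sum_iu_{is}\Delta_{i\ell}.
\end{equation}

Its properties are controlled by
$G_{ss'}=\sum_iu_{is}(y^{\rm on}_{is'}-y^{\rm off}_{is'})$, the response of the
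filter for shutter $s$ to the light from shutter $s'$. Averaging over the noise
and the masks, we prove in the SM that
\begin{align}
\label{eq:mean}
\E\hat S&=\frac1N\sum_sG_{ss},\\
\label{eq:var}
\Var\,\hat S&=\frac{4PV}{(1-f)\,q^2Nt}
+\frac{\sum_{s<s'}(G_{ss'}+G_{s's})^2}{(L-1)N^2}.
\end{align}
Here $V$ is the average, with weights $u_{is}^2$, of
\begin{equation}
\label{eq:V}
V_{is}=Ln+\gamma\sum_{s'}\bar y_{is'}+\gamma(L-2)\,\bar y_{is},
\end{equation}
and $\bar y=(y^{\rm on}+y^{\rm off})/2$. When cycles with freshly drawn masks
are averaged, both terms of the variance fall as the inverse of the number of
cycles.

Equation~\eqref{eq:mean} is the result we would get by observing each shutter
alone, so the overlap of hundreds of spectra causes no bias. The offsets $d_i^p$
have dropped out. So has every feature common to the two fields, however narrow,
including solar absorption lines in the zodiacal light and the imprint of the
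instrument on the sky continuum. What remains is the axion line, plus any line
in the \emph{difference} between the two backgrounds.

The first term of Eq.~\eqref{eq:var} is photon and detector noise. The second is
cross-talk between shutters. In the SM we show that a thousand unmasked emission
lines, each a $5\sigma$ detection in one exposure, would add about 7\% to the
variance and 2\% to the coupling. We omit this term from the forecast.

Other masks cannot do much better. Suppose that each open shutter delivers a flat
continuum of $\beta$ electrons per second to each detector column, and that the
sky may contain a line of unknown strength at the trial wavelength. For any
sequence of masks and any division of the time $t$ between the fields, an
unbiased estimator of a uniform $S$ obeys
\begin{equation}
\label{eq:bound}
\Var\,\hat S\geq\frac{4a\beta}{Yq^2t},
\end{equation}
where $a$ is the area of a shutter opening in pixels and $Y=2048$ is the number
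of detector rows. This is a statistical form of the trade-off between luminosity
and resolution for a grating~\cite{Jacquinot}. We prove it in the SM.

\textbf{\textit{Projecting the Sensitivity.---}}The MSA has about 318 rows of
716 unvignetted shutters. Each opening measures $0.199''\times0.461''$, so that
$\omega=2.16\times10^{-12}$ sr~\cite{Jakobsen}, and covers
$a=1.93\times4.39$ pixels. A recent survey found 74\% of single shutters to be
available~\cite{DarkHorse}. We close a tenth of these to block stars and
galaxies in either field, which leaves 480 per row. Then
$N=318\times480\,c$, where $c$ is the fraction whose line falls on working
pixels.

We use the three high-resolution gratings and take $A=25\,{\rm m}^2$, $L=6$,
$P=20$, $\gamma=1.2$ and $n=0.06\,{\rm s}^{-1}$. The last value corresponds to a
total detector noise of 7.7 electrons in 1000 s. These inputs and those in
Table~\ref{tab:reach} are round values chosen to represent the instrument and
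the sky~\cite{Jakobsen,Giardino,Birkmann,Rigby}, and we discuss them in the SM.
All results are evaluated from the formulas below, without simulations.

We let the continuum pass with the peak throughput of 0.5 at every wavelength.
If $\delta$ is the interval of $\ln\lambda$ covered by a pixel, then
\begin{equation}
\label{eq:beta}
\beta=0.5\,A\omega\,\frac{I_\nu}{h}\,\delta
=407\,\delta\,\frac{I_\nu}{\rm MJy/sr}\ {\rm s}^{-1}.
\end{equation}
A pixel receives at most $\beta/4.39$ from each column of shutters, and 480
columns contribute on average. Equation~\eqref{eq:V} then gives
$V=132\beta+0.36\,{\rm s}^{-1}$. The sky supplies more than 80\% of $V$ at every
tabulated mass, so detector noise is no longer the limit. The error on the line
intensity is
\begin{equation}
\label{eq:sigma}
\sigma_S=\frac1q\sqrt{\frac{96\,V}{Nt}}.
\end{equation}

We treat $\hat S$, a sum over about $10^5$ shutters, as Gaussian. As in
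Ref.~\cite{Roy}, the expected 95\% limit is the coupling for which
$S=\sqrt{2.71}\,\sigma_S$. For example, at $m_a=2$ eV we have
$\delta=1.90\times10^{-4}$, $V=3.43\,{\rm s}^{-1}$,
$q=2.43\times10^{-11}\,{\rm m^2\,sr}$ and $N=1.22\times10^5$, which give
\begin{equation}
\label{eq:reach}
\g^{95}=\frac{2.8\times10^{-12}}{\rm GeV}
\left(\frac{100\,{\rm ks}}{t}\right)^{1/4}
\left(\frac{3.0}{D_{31}}\right)^{1/2}.
\end{equation}

With 1 Ms per grating, every entry of Table~\ref{tab:reach} at or above 0.6 eV
lies below the best coupling that Ref.~\cite{Roy} forecasts at any mass. The
gains over current data are already substantial at 100 ks. Near 0.6 eV, where
SPHEREx improves most on earlier searches, its limit is
$2.1\times10^{-11}\iGeV$~\cite{Hainje}, and we project
$8.2\times10^{-12}\iGeV$. At 0.75 eV the most sensitive NIRSpec data set gives
$2.9\times10^{-11}\iGeV$~\cite{Gemmell}, and we project
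$6.5\times10^{-12}\iGeV$. Across the table, $\sigma_S^2$ is 7.0 to 9.2 times the
bound in Eq.~\eqref{eq:bound}. Since $\g\propto\sigma_S^{1/2}$, a better mask
could gain at most a factor of 1.75 in the flat-continuum model.

As a check, we apply the same count model to the ten-year IFU search in the SM.
We find $(4.5$--$5.5)\times10^{-12}\iGeV$ at 2 eV, close to the best value that
Ref.~\cite{Roy} obtained with the JWST Exposure Time Calculator. The improvement
therefore comes from the method. On Draco itself, the masks reach a given depth
about 50 times faster than the IFU.

The forecast depends weakly on our inputs. Doubling the sky brightness or $P$
weakens the coupling by at most 19\%. Tripling the amplitude of the detector
noise weakens it by about 25\% at worst. The error on Draco's density changes it
by $^{+15}_{-9}\%$, and replacing the cusp by a flat core inside 150 pc weakens
it by 30\%.

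\textbf{\textit{Discussion \& Conclusion.---}}Coded masks would let JWST exceed
its end-of-mission blank-sky sensitivity at 2 eV with 28 hours of exposure, by a
method in which static instrumental structure cancels. For the QCD axion,
$\g=2.0\times10^{-10}\iGeV\,(m_a/{\rm eV})\,|C|$, where $C$ is the ratio of the
electromagnetic and color anomalies minus $1.92(4)$~\cite{Cortona}. An anomaly
ratio of 2 gives the accidentally small value $C=0.08(4)$. With 1 Ms per grating
we reach $|C|=0.038$ at 0.6 eV, 0.014 at 1 eV and 0.004 at 2 eV, which tests
this case as well. NIRSpec has already been operated with overlapping
spectra~\cite{DarkHorse} and with nearly all shutters open~\cite{MOCSS}.

The cancellation does not cover differences between the two fields. At 2 eV the
statistical error is $2.3\times10^{-3}$ of the sky in one resolution element
after 100 ks, and $7\times10^{-4}$ after 1 Ms. Narrow features in the difference
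spectrum must be smaller than this. A sky feature of 3\% depth meets the
requirement if the fields match to 1\%. Wavelengths near strong stellar or
interstellar lines will need to be modeled or excluded. A candidate could be
tested on a second dwarf, where it must shift with the radial velocity.

Our result is a forecast, and it requires dedicated observing time. It does not
improve the sensitivity below 0.5 eV, where JWST has no shutter array. It also
falls short of the purely statistical SPHEREx forecast, whose median is about
$8\times10^{-13}\iGeV$~\cite{Hainje,Regis}. That forecast makes a much stronger
demand on the backgrounds. At 1 eV, with $D_{31}=1.5$, a sky of 0.1 MJy/sr and a
resolving power of 35, its signal is $3\times10^{-6}$ of the sky in one channel.
The sky spectrum and the instrument response must be known to that precision.
Our 1 Ms signal at the same mass is $2\times10^{-3}$ of the sky, and the
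spectrum need only be the same in two nearby fields.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Mean and Variance of the Estimator}

Here we prove Eqs.~\eqref{eq:mean} and \eqref{eq:var}. Set $u_{is}=0$ for
shutters whose line misses the detector, so that all sums may run over every
usable shutter. Let $\ell_s$ be the mask to which $s$ is assigned. Each shutter
is open in exactly one mask, so
\begin{equation}
\sum_\ell(M_{s\ell}-f)=0,\qquad
\sum_\ell(M_{s\ell}-f)M_{s'\ell}=\mathbf 1[\ell_s=\ell_{s'}]-f\equiv z_{ss'} .
\end{equation}
Insert Eq.~\eqref{eq:model} into Eq.~\eqref{eq:est}. The first identity removes
the offsets $d_i^p$ for every choice of masks. The second, with $z_{ss}=1-f$,
gives
\begin{equation}
\label{eq:cond}
\E[\hat S\,|\,M]=\frac1N\sum_sG_{ss}
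+\frac{1}{(1-f)N}\sum_{s<s'}z_{ss'}\,(G_{ss'}+G_{s's}).
\end{equation}
For $s\neq s'$, the variable $z_{ss'}$ has mean zero and variance $f(1-f)$. This
proves Eq.~\eqref{eq:mean}. Since $k^\perp$ is an orthogonal projection of $k$,
we have $\sum_iu_{is}qk_{is}=1$, and the axion line contributes its mean
intensity over the $N$ shutters. An error in the assumed $q$ or $k$ rescales
this contribution. It cannot create a signal when the two fields are identical.

The variables $z_{ss'}$ for different pairs are uncorrelated. Disjoint pairs are
independent. If two pairs share the shutter $s$, then at fixed $\ell_s$ the two
variables are independent and each has mean zero. The variance of
Eq.~\eqref{eq:cond} over masks is therefore
\begin{equation}
\label{eq:cross}
\frac{f(1-f)}{(1-f)^2N^2}\sum_{s<s'}(G_{ss'}+G_{s's})^2
=\frac{1}{(L-1)N^2}\sum_{s<s'}(G_{ss'}+G_{s's})^2 .
\end{equation}
The same calculation underlies hashing estimators in computer
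science~\cite{hash}.

For the noise, define $W_{i\ell}=\sum_s(M_{s\ell}-f)u_{is}$. At fixed masks,
\begin{equation}
\Var[\hat S\,|\,M]=\frac{2}{(1-f)^2N^2\tau}\sum_{i,\ell}W_{i\ell}^2
\Big(n+\gamma\sum_{s'}M_{s'\ell}\,\bar y_{is'}\Big).
\end{equation}
At fixed $\ell$, the $M_{s\ell}$ are independent Bernoulli variables of mean
$f$. In $W_{i\ell}^2M_{s'\ell}$, a term with two different shutters from
$W_{i\ell}^2$ averages to zero, because at least one of them differs from $s'$.
Using $\E(M-f)^2=f(1-f)$ and $\E[(M-f)^2M]=f(1-f)^2$, we obtain
\begin{equation}
\E\sum_\ell W_{i\ell}^2=(1-f)\sum_su_{is}^2,\qquad
\E\sum_\ell W_{i\ell}^2M_{s'\ell}
=(1-f)\Big[f\sum_su_{is}^2+(1-2f)\,u_{is'}^2\Big].
\end{equation}
With $2/\tau=4L/t$ and $\sum_iu_{is}^2=P/q^2$, it follows that
\begin{equation}
\label{eq:noise}
\E\,\Var[\hat S\,|\,M]=\frac{4}{(1-f)N^2t}\sum_{i,s}u_{is}^2V_{is}
=\frac{4PV}{(1-f)\,q^2Nt}.
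\end{equation}
The middle expression remains valid if $P$ and $q$ vary among shutters. By the
law of total variance, the sum of Eqs.~\eqref{eq:cross} and \eqref{eq:noise} is
Eq.~\eqref{eq:var}.

\section{A Bound for All Masks}

Here we prove Eq.~\eqref{eq:bound}. Write a pixel as $i=(x,r)$, where $x$ runs
along the dispersion and $r$ labels the $Y$ rows. Let $\psi_s(r)$ be the
fraction of the light of shutter $s$ that falls in row $r$, so that
$\sum_xk_{is}\leq\psi_s(r)$. A flat continuum means that
$y_{is}\geq\beta\psi_s(r)$ for all $x$. We take each line image to be the
uniformly lit opening, of area $a$, convolved with a common non-negative blur of
unit integral. The openings are disjoint, so their blurred images satisfy
$\sum_sk_{is}\leq1/a$.

For an arbitrary mask, define $K_i=\sum_sM_sk_{is}$ and
$\Psi(r)=\sum_sM_s\psi_s(r)$. Then
\begin{equation}
0\leq K_i\leq\frac1a,\qquad \sum_xK_i\leq\Psi(r),\qquad \mu_i\geq\beta\Psi(r).
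\end{equation}
The Fisher information on the line intensity in the Poisson counts of one
exposure is thus
\begin{equation}
\mathcal F=\tau\sum_i\frac{(qK_i)^2}{\mu_i}
\leq\tau q^2\sum_{r:\,\Psi(r)>0}\frac{\sum_xK_i}{a\beta\Psi(r)}
\leq\frac{\tau q^2Y}{a\beta}.
\end{equation}
Read noise and ramp fitting can only lower it. Information adds over exposures,
so $\mathcal F_{\rm on}+\mathcal F_{\rm off}\leq tq^2Y/a\beta$. If the sky has a
line of unknown intensity $S_0$, the on field measures $S+S_0$ and the off field
measures $S_0$. The Cram\'er-Rao inequality gives
\begin{equation}
\Var\,\hat S\geq\frac1{\mathcal F_{\rm on}}+\frac1{\mathcal F_{\rm off}}
\geq\frac{4}{\mathcal F_{\rm on}+\mathcal F_{\rm off}}
\geq\frac{4a\beta}{Yq^2t},
\end{equation}
as claimed. The ratio of Eq.~\eqref{eq:noise} to this bound is
$PVY/[(1-f)Na\beta]$. It equals 7.0 at 2 eV and is largest, 9.2, at 2.4 eV. Near
a filter edge part of the overlapping continuum is absent. The bound then does
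not apply as stated, and our own noise is also lower than we have assumed.

\section{The Draco $D$-factor}

We take $\rho(r)=\rho_s/[(r/r_s)(1+r/r_s)^2]$ with $r_s=1$ kpc, at a distance of
76 kpc. The measured density at 150 pc~\cite{Read} fixes
$\rho_s=0.0476\,M_\odot/{\rm pc}^3$. The mass within 900 pc is then
$1.0\times10^8M_\odot$, consistent with the value
$1.20^{+0.79}_{-0.28}\times10^8M_\odot$ of Ref.~\cite{Vitral}. The column at
projected radius $R=Xr_s$ is $2\rho_sr_sF(X)$, with
$2\rho_sr_s=95.2\,M_\odot/{\rm pc}^2$ and
\begin{equation}
F(X)=\int_X^\infty\frac{dx}{(1+x)^2\sqrt{x^2-X^2}}
=\frac{1}{1-X^2}\left[\frac{{\rm arccosh}(1/X)}{\sqrt{1-X^2}}-1\right],
\end{equation}
continued analytically for $X>1$.

Over the MSA we have $X<0.06$, where $F$ exceeds $\ln(2/X)-1$ by less than 1\%.
The quadrants extend from $11.5''$ to $107''$ from the center along the
dispersion, and from $18.5''$ to $102''$ across it. Their rms radius is $92''$,
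or 34 pc. By Jensen's inequality the mean of $\ln R$ is at most
$\ln R_{\rm rms}$, so the mean of $F$ is at least 3.07 and the mean column is at
least $292\,M_\odot/{\rm pc}^2$. The off field has $X=1.33$ and $F=0.23$, or
$22\,M_\odot/{\rm pc}^2$. Since
$1\,M_\odot/{\rm pc}^2=1.17\times10^{29}\,{\rm eV/cm^2}$, the difference of
$270\,M_\odot/{\rm pc}^2$ is $D_{31}=3.16$. The reddening toward Draco,
$E(B-V)\simeq0.03$, removes about 3\% of the light at $1\um$ and less at longer
wavelengths. We round down to $D_{31}=3.0$.

For the cored case we hold the density constant inside 150 pc. At $R=34$ pc the
core contributes $2\times0.24\times146=70\,M_\odot/{\rm pc}^2$. The exterior
contributes at least
$2\rho_sr_s[\ln(1+1/0.15)-1/1.15]=111\,M_\odot/{\rm pc}^2$. The on-minus-off
column falls to $159\,M_\odot/{\rm pc}^2$, and the coupling grows by
$\sqrt{270/159}=1.30$.

\section{Instrument Model and Comparison with the IFU}

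\emph{Dispersion and throughput.} We use pixels of $0.103''\times0.105''$. The
three bands cover 1.0--1.8, 1.7--3.0 and 2.9--$5.0\um$~\cite{Jakobsen}. A
resolving power of 2700 per 2.2 pixels at the band centers gives 0.236, 0.396
and 0.665 nm per pixel, and $\delta$ is this number divided by $\lambda$. The
throughput predicted for each grating exceeds 0.5 at its blaze wavelength,
$\lambda_B=1.29$, 2.17 and $3.67\um$~\cite{Jakobsen}, and the multi-object mode
overall meets or exceeds the prediction in flight~\cite{Giardino}. Each
$\epsilon$ in Table~\ref{tab:reach} lies below the scalar blaze curve
$0.5\,(\sin\theta/\theta)^2$, with $\theta=\pi(1-\lambda_B/\lambda)$. The
adopted $I_\nu$ represents zodiacal and stray light, averaged over the
wavelengths that overlap the line.

\emph{Line image.} We blur each opening with a Gaussian of width $\sigma=0.75$
pixel. This allows for the pixel response (0.29), the optics (0.6) and a DM
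velocity dispersion of 13 km/s (at most 0.33). A box of width $w$ and unit
integral, blurred in this way, has the squared integral
\begin{equation}
\frac1{P_w}=\frac1w\,{\rm erf}\Big(\frac{w}{2\sigma}\Big)
-\frac{2\sigma}{\sqrt\pi\,w^2}\Big(1-e^{-w^2/4\sigma^2}\Big).
\end{equation}
This gives $P_w=3.35$ along the dispersion and 5.44 across it. We fit the
continuum in each row over 41 pixels centered on the line. Removing the constant
lowers $1/3.35$ by $1/41$, to $1/3.65$. The slope is orthogonal to a symmetric
line. Hence $P=3.65\times5.44\simeq20$.

\emph{Coverage.} The shutter pitch along the dispersion is 2.60 pixels. At one
wavelength the MSA image is about 2090 pixels long, of which 1860 contain
shutters. The detectors span about 4230 pixels, including a gap of 154. We take
the image to be centered at the middle of each band, so it stays within this
span for displacements up to about 1070 pixels. This covers the six interior
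masses of Table~\ref{tab:reach}, for which the gap and the fitting window remove
at most 11\% of the shutters. The displacements at 2.4 and 0.5 eV are below 1560
pixels, and at most 27\% are lost. The values $c=0.8$ and 0.6 leave a further
margin for bad pixels and distortion.

\emph{The IFU.} Its 30 slices of $0.103''\times3.195''$ cover
$2.32\times10^{-10}$ sr and illuminate 913 detector rows. Its own optics
transmit 60--90\%~\cite{Jakobsen}, and we take 70\%. At 2 eV its acceptance is
then $q_{\rm IFU}=1.83\times10^{-9}\,{\rm m^2\,sr}$. The sky gives
$0.002\,{\rm s}^{-1}$ per pixel, so the variance rate is $0.062\,{\rm s}^{-1}$.
For a line of effective width $P_x$ pixels and no off field, the matched filter
has
\begin{equation}
\label{eq:ifu}
\sigma_S^2=\frac{913\,P_x\times0.062\,{\rm s}^{-1}}{q_{\rm IFU}^2\,t}.
\end{equation}
The Milky Way dispersion of 220 km/s used in Ref.~\cite{Roy}, combined with the
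instrumental width, is 3.97 pixels. Thus $P_x=2\sqrt\pi\times3.97=14.1$, and
$t=2.05$ Ms gives $\sigma_S=1.08\times10^7\,{\rm m^{-2}s^{-1}sr^{-1}}$. The halo
of Ref.~\cite{Roy} has $D_{31}=1.2$ at $90^\circ$ from the Galactic Center,
which gives $\g^{95}=5.5\times10^{-12}\iGeV$. A column 50\% larger, to allow for
the weight of the inner Galaxy, gives $4.5\times10^{-12}\iGeV$.

For the IFU on Draco, we set $P_x=3.65$ and multiply Eq.~\eqref{eq:ifu} by four
to include the off field. This gives $\sigma_S^2t=2.5\times10^{20}$ in SI units.
The masks give $4.6\times10^{18}$, which is 54 times smaller.

\section{Residual Backgrounds}

The size of the residual backgrounds depends on the actual fields. Here we derive
the conditions under which they are negligible, with numerical examples for
$m_a=2$ eV and $\tau=1000$ s.

\emph{Cross-talk.} The noise of one filter in one exposure is
$\sigma_1=(PV/Lq^2\tau)^{1/2}=4.4\times10^9\,{\rm m^{-2}s^{-1}sr^{-1}}$, and
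Eq.~\eqref{eq:noise} equals $2\sigma_1^2/[(1-f)N]$. Using
$(G_{ss'}+G_{s's})^2\leq2G_{ss'}^2+2G_{s's}^2$ in Eq.~\eqref{eq:cross}, we find
that the ratio of the cross-talk variance to the noise variance obeys
\begin{equation}
\eta\leq\frac{1}{LN}\sum_{s\neq s'}\left(\frac{G_{ss'}}{\sigma_1}\right)^2 .
\end{equation}
This ratio does not grow with the number of cycles. An emission line from an
unmasked galaxy overlaps about two filters. A thousand such lines, each
registering at $5\sigma_1$ in both, give $\eta\leq0.07$. Brighter sources are
visible in single exposures and can be closed off in later cycles.

The sky intensity in one resolution element is
$S_{\rm sky}=3.35\,\delta\,I_\nu/h=2.9\times10^9\,{\rm m^{-2}s^{-1}sr^{-1}}
=0.65\,\sigma_1$. Suppose that the difference spectrum of each shutter has narrow
structure of rms $\alpha S_{\rm sky}$. Each filter overlaps about 480 spectra, so
$\eta\lesssim480\,(0.65\alpha)^2/6=34\alpha^2$. This is only 3\% for
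$\alpha=0.03$.

\emph{Bias.} By Eq.~\eqref{eq:mean}, the only additive bias is a feature at the
trial wavelength in the difference spectrum averaged over all $N$ shutters. A
$5\sigma_1$ line in one shutter shifts $\hat S$ by $5\sigma_1/N$, which is less
than $0.1\sigma_S$ at 1 Ms. A diffuse component that differs between the fields
by a fraction $\kappa$ of the sky, and has a feature of fractional depth $\xi$,
shifts it by about $\kappa\xi S_{\rm sky}$. The forecast therefore requires
\begin{equation}
\kappa\,\xi\lesssim\frac{\sigma_S}{S_{\rm sky}}
=2.3\times10^{-3}\left(\frac{100\,{\rm ks}}{t}\right)^{1/2}.
\end{equation}
This applies to zodiacal light, stray light and the unmasked starlight of Draco.
Alternating between off fields on opposite sides of the galaxy removes linear
gradients in the first two, and closing the shutters on resolved stars reduces
the third. A wavelength shift between the fields acts in the same way, with
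$\kappa$ of order the shift divided by the line width. The grating should
therefore stay fixed during a cycle. The difference between the two off fields
tests all of these effects except Draco's starlight, whose spectrum can be
measured by opening the shutters on its stars.

\end{document}
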